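# A short proof of Liu's localization theorem for the almost Mathieu operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Liu constructed almost Mathieu operators that have both frequency and phase resonances and are localized for all $\ln|\lambda|>\delta(\alpha,\theta)$. We give a short, elementary proof of his theorem and extend it to a larger class of frequencies and phases. If $\phi$ solves the eigenvalue equation, then $\phi(u)\phi(v)$ solves an energy-independent equation that separates in the variables $u+v$ and $u-v$. This equation can be iterated in closed form, which bounds $\phi(0)\phi(n)$ directly.

## 1. Introduction

Let $\alpha$ be irrational, with partial quotients $a_m$ and convergents $p_m/q_m$. The almost Mathieu operator on $\ell^2(\mathbb Z)$ is
$$(H\phi)(n)=\phi(n+1)+\phi(n-1)+2\lambda\cos 2\pi(\theta+n\alpha)\,\phi(n).$$
It has *Anderson localization* if it has pure point spectrum with exponentially decaying eigenfunctions. Write $\|x\|=\operatorname{dist}(x,\mathbb Z)$ and
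$$L=\ln|\lambda|,\qquad \beta=\limsup_{|k|\to\infty}\frac{-\ln\|k\alpha\|}{|k|},\qquad \delta=\limsup_{|k|\to\infty}\frac{-\ln\|2\theta+k\alpha\|}{|k|}.$$
We use the standard facts
$$\|q_m\alpha\|\le \frac1{q_{m+1}},\qquad \|t\alpha\|\ge\frac1{2q_{m+1}}\quad(0<|t|<q_{m+1}),\qquad \beta=\limsup_{m\to\infty}\frac{\ln q_{m+1}}{q_m}. \tag{1}$$

### Liu's theorem

Fix $0<\eta\le10^{-2}$. Assume that $0<\beta<\infty$ and $\liminf a_m\ge10^{18}\eta^{-1}$. Choose $\sigma\in\{0,1\}$ so that the indices $m_j=2j-\sigma$ satisfy
$$\limsup_{j\to\infty}\frac{\ln q_{m_j}}{q_{m_j-1}}=\beta. \tag{2}$$
The values $\sigma=0,1$ are Cases 1 and 2 of [L1, §2]. Take a large $j_0$ and a positive integer $k_{j_0}$ with fractional part $\{-k_{j_0}\alpha\}\in[\frac1{10},\frac15]$, and set
$$k_{j+1}=k_j+\Big\lfloor \eta\,\frac{q_{m_j+1}}{q_{m_j}}\Big\rfloor q_{m_j}\qquad(j\ge j_0). \tag{3}$$
*Liu's phase* is the unique $\theta\in[0,\frac12]$ such that
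$$\frac{\eta}{10}\le(-1)^\sigma q_{m_j}\big(\{-k_j\alpha\}-2\theta\big)\le10\eta\qquad(j\ge j_0). \tag{4}$$
It exists because, by (1) and (3), the sequence $(-1)^\sigma\{-k_j\alpha\}$ decreases by steps lying in $[\eta/(4q_{m_j}),\,\eta/q_{m_j}]$. One takes $2\theta=\lim_j\{-k_j\alpha\}$.

**Theorem 1** (Liu [L1, Theorem 2.1]). *For these $\alpha$ and $\theta$, the operator $H$ has Anderson localization whenever $|\lambda|>e^{\delta}$.*

This theorem disproved Jitomirskaya's conjecture that the transition from singular continuous to pure point spectrum always occurs at $L=\beta+\delta$.

### Previous results and proofs

Jitomirskaya [J] proved localization for $L>0$, Diophantine $\alpha$ and almost every $\theta$. Avila and Jitomirskaya [AJ] extended her method to $\beta>0$. Localization is now known in the following regimes:

- $L>\beta$, for almost every $\theta$ (Avila–You–Zhou [AYZ]) and for $\delta=0$ (Jitomirskaya–Liu [JL1]);
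- $L>\delta$, when $\beta=0$ (Jitomirskaya–Liu [JL2]);
- $L>2\beta$, when $2\theta\in\mathbb Z+\alpha\mathbb Z$ (Liu [L2]).

The spectrum is singular continuous for $0<L<\delta$ [JL2], so the threshold in Theorem 1 is sharp. Recently He and Wang [HW] adapted Liu's construction. For any prescribed finite positive values of $\beta$ and $\delta$, they found a pair $(\alpha,\theta)$ with localization for $L>\max\{\beta,\delta\}$.

The proofs in [L1] and [HW] follow the same scheme. They start from the Bourgain–Jitomirskaya formula for the Lyapunov exponent and uniform upper bounds on transfer matrices. Green's functions are then estimated by interpolating determinants on several specially chosen sets. A block expansion treats the non-resonant sites, separate recursive inequalities treat three kinds of resonant sites, and these inequalities are finally iterated. I know of no other proof of Theorem 1.

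### What is new

We replace this scheme by one explicit inequality, Proposition 5, which holds for every solution of $H\phi=E\phi$. No Lyapunov exponents, transfer matrices, Green's functions or block expansions are used. The inequality gives the following more general theorem.

**Theorem 2.** *Let $\alpha$ be irrational, and suppose that*
$$\liminf_{m\to\infty}\ \max\big\{\|2q_m\theta\|,\ \|2q_{m+1}\theta\|\big\}>0. \tag{5}$$
*If $L>\max\{\delta,6\beta\}$, then $H$ has Anderson localization. Moreover, every polynomially bounded solution of $H\phi=E\phi$ satisfies*
$$\limsup_{|n|\to\infty}\frac{\ln|\phi(n)|}{|n|}\le-\min\Big\{L-6\beta,\ L\,\frac{L-\delta}{L+\delta}\Big\}. \tag{6}$$

In §5 we check that Liu's phases satisfy (5) and $\delta\ge6\beta$. Thus Theorem 2 contains Theorem 1 in full.

The only spectral input is the Shnol–Berezanskii theorem [B]: for almost every $E$ with respect to any spectral measure of $H$, the equation $H\phi=E\phi$ has a nonzero polynomially bounded solution. Beyond this we use (1), Weyl's equidistribution theorem, Gauss's binomial theorem and the basic formulas for divided differences.

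Several ingredients are classical. The operator $D_x$ of §3 is, up to a constant, the Askey–Wilson operator [AW], and the closed form of its powers is Cooper's formula [C]. The power series identity in Lemma 3(c) is that of Hardy and Littlewood [HL]; see also [DLPS]. Both formulas are proved below. Difference equations related to (9) occur in Riedel's $C^*$-algebraic work on this operator [R]. To my knowledge, the proof of localization by iterating (9) is new.

## 2. Products of sines

Put $g(x)=2\sin\pi x$, so that $4\|x\|\le|g(x)|\le2$. For $N\ge0$ define
$$S_N=\prod_{t=1}^N|g(t\alpha)|,\qquad M_N=\sum_{j=0}^N\frac{S_N}{S_jS_{N-j}},$$
with $S_0=1$.

**Lemma 3.** *Let $\alpha$ be irrational.*

(a) *$M_N\le e^{o(N)}$ as $N\to\infty$.*

(b) *For every real $x$,*
$$\prod_{t=0}^N|g(x+t\alpha)|\ge\frac{S_N}{M_N}\,\min_{0\le t\le N}|g(x+t\alpha)|.$$

(c) *$S_N^{-1}\le e^{\beta N+o(N)}$ as $N\to\infty$, and $\max_{N<q_m}S_N^{-1}\le e^{o(q_m)}$ as $m\to\infty$.*

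*Proof.* Let $w=e^{2\pi i\alpha}$ and $P_N=\prod_{t=1}^N(1-w^t)$, so that $|P_N|=S_N$.

(a) Gauss's binomial theorem states that
$$\prod_{t=0}^{N-1}(1+w^tz)=\sum_{j=0}^Nw^{j(j-1)/2}\frac{P_N}{P_jP_{N-j}}\,z^j .$$
The function $\ln|1+z|$ has mean zero on the unit circle. Truncating it from below gives a continuous majorant with mean less than any given $\varepsilon>0$. By Weyl's theorem, the averages of this majorant along $z,wz,w^2z,\dots$ converge to its mean uniformly in $z$. Hence for large $N$ the product has modulus at most $e^{\varepsilon N}$ on the circle. Its coefficients obey the same bound, so $M_N\le(N+1)e^{\varepsilon N}$.

(b) We may assume that the minimum is positive. Put $z=e^{-2\pi ix}$ in the partial fraction expansion
$$\frac1{\prod_{t=0}^N(z-w^t)}=\sum_{j=0}^N\frac1{(z-w^j)\prod_{t\ne j}(w^j-w^t)} .$$
Since $|z-w^t|=|g(x+t\alpha)|$ and $\prod_{t\ne j}|w^j-w^t|=S_jS_{N-j}$, the triangle inequality gives (b).

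(c) The formal power series
$$F(z)=\exp\sum_{k\ge1}\frac{z^k}{k(1-w^k)}$$
satisfies $F(0)=1$ and $F(wz)=(1-z)F(z)$. Comparing coefficients gives $F(z)=\sum_N z^N/P_N$. Only the terms with $k\le N$ affect the coefficient of $z^N$. Replacing their coefficients by absolute values, we obtain
$$S_N^{-1}\le r^{-N}\exp\sum_{k=1}^N\frac{r^k}{|g(k\alpha)|}\qquad(0<r<1). \tag{7}$$
For every $r<e^{-\beta}$ the sum in (7) is bounded in $N$. This proves the first claim.

If $N<q_m$, then $|g(k\alpha)|\ge1/q_m$ for $1\le k\le N$, by (1). So the sum in (7) is at most
$$q_m\sum_{k\ge1}r^k\min\Big\{1,\frac1{q_m|g(k\alpha)|}\Big\}.$$
For fixed $r<1$ this is $o(q_m)$, by dominated convergence. Thus $\max_{N<q_m}S_N^{-1}\le r^{-q_m}e^{o(q_m)}$ for every $r<1$, which proves the second claim. ∎

## 3. The two-point inequality

For $x\in\mathbb R$ and $f:\mathbb Z\to\mathbb C$, define
$$(D_xf)(n)=\frac{f(n+1)-f(n-1)}{g(x+n\alpha)},\qquad \mu_x(n,N)=\min_{|t-n|\le N}\|x+t\alpha\| .$$

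**Lemma 4.** *If $\mu_x(n,N)>0$, then*
$$|(D_x^Nf)(n)|\le\frac{M_N^2}{S_N\,\mu_x(n,N)}\ \max_{|t-n|\le N}|f(t)| .$$

*Proof.* Let $y_t=-2\cos\pi(x+t\alpha)$. Then
$$y_{t+h}-y_{t-h}=g(x+t\alpha)\,g(h\alpha). \tag{8}$$
Put $t_j=n-N+2j$ for $0\le j\le N$. By (8),
$$y_{t_j}-y_{t_i}=g\big(x+(n-N+j+i)\alpha\big)\,g\big((j-i)\alpha\big),$$
which is nonzero for $i\ne j$. Consider the divided difference
$$\Delta_N(n)=\sum_{j=0}^N\frac{f(t_j)}{\prod_{i\ne j}(y_{t_j}-y_{t_i})}.$$
We have $\Delta_0=f$. The usual recursion for divided differences and (8) give
$$\Delta_N(n)=\frac{\Delta_{N-1}(n+1)-\Delta_{N-1}(n-1)}{y_{n+N}-y_{n-N}}=\frac{(D_x\Delta_{N-1})(n)}{g(N\alpha)} .$$
By induction, $(D_x^Nf)(n)=g(\alpha)g(2\alpha)\cdots g(N\alpha)\,\Delta_N(n)$. Therefore
$$|(D_x^Nf)(n)|\le\sum_{j=0}^N\frac{S_N}{S_jS_{N-j}}\cdot\frac{|f(t_j)|}{\prod_{i\ne j}\big|g\big(x+(n-N+j+i)\alpha\big)\big|}.$$
As $i$ runs from $0$ to $N$, the index $n-N+j+i$ runs over $N+1$ consecutive integers in $[n-N,n+N]$. The omitted factor $i=j$ is at most $2$. By Lemma 3(b), each product in the denominator is therefore at least $(S_N/M_N)\,\mu_x(n,N)$. Summing over $j$ gives the second factor $M_N$. ∎

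**Proposition 5.** *Let $2\theta\notin\mathbb Z+\alpha\mathbb Z$, and let $\phi:\mathbb Z\to\mathbb C$ be any solution of $H\phi=E\phi$. For all integers $n,N$ with $0\le N<|n|$,*
$$|\phi(0)\phi(n)|\le\frac{|\lambda|^{-N}M_N^4}{S_N^2\;\mu_0(n,N)\;\mu_{2\theta}(n,N)}\ \max_{|u|\le2|n|}|\phi(u)|^2 .$$

*Proof.* Multiply the eigenvalue equation at $u$ by $\phi(v)$, multiply the equation at $v$ by $\phi(u)$, and subtract. The energy cancels. Since
$$2\cos2\pi(\theta+v\alpha)-2\cos2\pi(\theta+u\alpha)=g\big(2\theta+(u+v)\alpha\big)\,g\big((u-v)\alpha\big),$$
the result is
$$\begin{aligned}&\big[\phi(u+1)+\phi(u-1)\big]\phi(v)-\phi(u)\big[\phi(v+1)+\phi(v-1)\big]\\&\qquad=\lambda\,g\big(2\theta+(u+v)\alpha\big)\,g\big((u-v)\alpha\big)\,\phi(u)\phi(v).\end{aligned}$$
Define $\rho$ on $\mathbb Z^2$ by $\rho(u+v,u-v)=\phi(u)\phi(v)$, and by $\rho(s,d)=0$ when $s-d$ is odd. The identity becomes
$$\begin{aligned}&\rho(s+1,d+1)+\rho(s-1,d-1)-\rho(s+1,d-1)-\rho(s-1,d+1)\\&\qquad=\lambda\,g(2\theta+s\alpha)\,g(d\alpha)\,\rho(s,d).\end{aligned}$$
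Let $A$ denote $D_{2\theta}$ acting in the variable $s$, and let $B$ denote $D_0$ acting in the variable $d$. We have shown that
$$\lambda\rho=AB\rho\qquad\text{at every point with }d\ne0. \tag{9}$$
The operators $A$ and $B$ commute, since they act in different variables. Starting from $(n,n)$, we can apply (9) $N$ times without reaching $d=0$, because $N<|n|$. Hence
$$\lambda^N\phi(n)\phi(0)=\lambda^N\rho(n,n)=(A^NB^N\rho)(n,n).$$
Now apply Lemma 4 once in each variable. Only values $\rho(s,d)$ with $|s-n|,|d-n|\le N$ occur, and for these $|s\pm d|/2\le2|n|$. ∎

## 4. Proof of Theorem 2

It suffices to prove (6). Indeed, by the Shnol–Berezanskii theorem, (6) implies that the spectral measures are carried by the countable set of eigenvalues. It also shows that all eigenfunctions decay exponentially.

For every integer $t$ and every $\ell\ge1$, (1) gives
$$q_\ell\|2\theta+t\alpha\|\ \ge\ \|q_\ell(2\theta+t\alpha)\|\ \ge\ \|2q_\ell\theta\|-\frac{|t|}{q_{\ell+1}} . \tag{10}$$
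In particular, (5) implies that $2\theta\notin\mathbb Z+\alpha\mathbb Z$.

Let $\phi\ne0$ be a polynomially bounded solution. Translating $\phi$ adds a fixed multiple of $\alpha$ to $\theta$. This leaves $\delta$ unchanged, and it preserves (5) because $\|q_m\alpha\|\to0$. So we may assume that $\phi(0)=1$. Fix $c>0$ smaller than the lower limit in (5).

Let $|n|$ be large, with $\phi(n)\neq0$. Define $m$, $Q$ and $W$ by
$$q_m\le2|n|<q_{m+1}=:Q,\qquad W=\{t\in\mathbb Z:|t-n|<|n|\}.$$
Every $t\in W$ satisfies $0<|t|<2|n|<Q$. Hence $\mu_0(n,N)\ge1/(2Q)$ for $N<|n|$, by (1). Proposition 5 and Lemma 3(a) now give
$$\ln|\phi(n)|\le-LN+2\ln\frac1{S_N}+\ln Q+\ln\frac1{\mu_{2\theta}(n,N)}+o(|n|), \tag{11}$$
uniformly in $0\le N<|n|$. There are two cases.

**Case 1: $Q\ge4|n|/c$.** Choose $\ell\in\{m,m+1\}$ with $\|2q_\ell\theta\|\ge c$. Since $q_\ell\le Q\le q_{\ell+1}$, inequality (10) gives
$$\|2\theta+t\alpha\|\ge \frac{c}{2Q}\qquad(t\in W).$$
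By (1), $\ln Q\le(\beta+o(1))q_m\le2\beta|n|+o(|n|)$. Take $N=|n|-1$ in (11), and use the first part of Lemma 3(c). Each of the three logarithmic terms on the right is at most $2\beta|n|+o(|n|)$. Therefore
$$\ln|\phi(n)|\le-(L-6\beta)|n|+o(|n|).$$

**Case 2: $Q<4|n|/c$.** By the second part of Lemma 3(c), we now have
$$\ln Q=o(|n|),\qquad \max_{N<|n|}\ln\frac1{S_N}=o(|n|). \tag{12}$$
Let $k$ minimize $\|2\theta+t\alpha\|$ over $t\in W$, and put $h=|k-n|<|n|$. We apply (11) twice, once with a window that contains $k$ and once with a window that stops just short of $k$.

First take $N=|n|-1$, so that $\mu_{2\theta}(n,N)=\|2\theta+k\alpha\|$. For each $\varepsilon>0$, the definition of $\delta$ gives a constant $C_\varepsilon$ with $-\ln\|2\theta+t\alpha\|\le(\delta+\varepsilon)|t|+C_\varepsilon$ for all $t$. Since $|k|\le|n|+h<2|n|$, we get
$$\ln|\phi(n)|\le-(L-\delta)|n|+\delta h+o(|n|). \tag{13}$$

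Next, if $t\in W$ and $t\ne k$, then $0<|t-k|<Q$. By the choice of $k$ and (1),
$$2\|2\theta+t\alpha\|\ge\|2\theta+t\alpha\|+\|2\theta+k\alpha\|\ge\|(t-k)\alpha\|\ge\frac1{2Q}.$$
If $h\ge1$, it follows that $\mu_{2\theta}(n,h-1)\ge1/(4Q)$. Taking $N=h-1$ in (11) gives
$$\ln|\phi(n)|\le-Lh+o(|n|). \tag{14}$$
If $h=0$, then (14) holds because $\phi$ is polynomially bounded.

Multiply (13) by $L$, multiply (14) by $\delta\ge0$, and add. The terms in $h$ cancel, leaving
$$(L+\delta)\ln|\phi(n)|\le-L(L-\delta)|n|+o(|n|).$$

The two cases together prove (6). ∎

## 5. Proof of Theorem 1

By (3), $k_j\to\infty$. Since $q_{m+2}\ge2q_m$, (3) also gives, for large $j$,
$$k_j\le k_{j_0}+\eta\,(q_{m_j-1}+q_{m_j-3}+\cdots)\le3\eta\,q_{m_j-1}. \tag{15}$$
Since $10\eta<\frac12$, the defining property (4) implies
$$\|q_{m_j}(2\theta+k_j\alpha)\|=q_{m_j}\|2\theta+k_j\alpha\|\in\Big[\frac\eta{10},\,10\eta\Big]. \tag{16}$$

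From (2), (15) and (16),
$$\delta\ge\limsup_{j\to\infty}\frac{\ln q_{m_j}}{k_j}\ge\frac{\beta}{3\eta}\ge6\beta .$$
The assumption on the partial quotients gives $q_{m_j+1}\ge60\,q_{m_j-1}$ for large $j$. So (1), (15) and (16) yield
$$\|2q_{m_j}\theta\|\ge\frac\eta{10}-k_j\|q_{m_j}\alpha\|\ge\frac\eta{10}-3\eta\,\frac{q_{m_j-1}}{q_{m_j+1}}\ge\frac\eta{20}.$$
Of any two consecutive large integers, one is an $m_j$. Hence (5) holds. Since $\max\{\delta,6\beta\}=\delta$, Theorem 2 gives Anderson localization for every $|\lambda|>e^\delta$. ∎

## 6. Remarks

**1. The threshold is finite.** Assume (5) and $\beta<\infty$, and let $c$ be as in §4. For large $|t|$, take the least $\ell$ with $\|2q_\ell\theta\|\ge c$ and $|t|\le cq_{\ell+1}/2$. Then $\|2\theta+t\alpha\|\ge c/(2q_\ell)$ by (10), while $|t|>cq_{\ell-1}/2$ by minimality and (5). Hence $\delta\le2\beta/c<\infty$. So Theorem 1 gives localization on the nonempty range $\delta<L<\beta+\delta$, where the conjecture predicted singular continuous spectrum.

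**2. The case $\beta=0$.** Here (12) holds for all $n$, by (1) and the first part of Lemma 3(c). Case 2 alone then proves localization for $L>\delta$ and every $\theta$ with $2\theta\notin\mathbb Z+\alpha\mathbb Z$, without assuming (5). For these phases this reproves the localization statements of [J] and [JL2].

**3. The constant 6.** We have not optimized it, since it plays no role for Liu's phases. The phases of [HW] also satisfy (3) and (4), and hence (5). Theorem 2 therefore recovers the localization result of [HW] when $\delta\ge6\beta$. It does not give their sharp threshold when $\delta<6\beta$.

## References

[AJ] A. Avila and S. Jitomirskaya, *The Ten Martini Problem*, Ann. of Math. 170 (2009), 303–342.

[AW] R. Askey and J. Wilson, *Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials*, Mem. Amer. Math. Soc. 54 (1985), no. 319.

[AYZ] A. Avila, J. You and Q. Zhou, *Sharp phase transitions for the almost Mathieu operator*, Duke Math. J. 166 (2017), 2697–2718.

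[B] Ju. M. Berezanskii, *Expansions in Eigenfunctions of Selfadjoint Operators*, Transl. Math. Monogr. 17, Amer. Math. Soc., 1968.

[C] S. Cooper, *The Askey–Wilson operator and the ${}_6\phi_5$ summation formula*, South East Asian J. Math. Math. Sci. 1 (2002), 71–82.

[DLPS] K. A. Driver, D. S. Lubinsky, G. Petruska and P. Sarnak, *Irregular distribution of $\{n\beta\}$, $n=1,2,3,\dots$, quadrature of singular integrands, and curious basic hypergeometric series*, Indag. Math. (N.S.) 2 (1991), 469–481.

[HL] G. H. Hardy and J. E. Littlewood, *Notes on the theory of series (XXIV): a curious power-series*, Proc. Cambridge Philos. Soc. 42 (1946), 85–90.

[HW] J. He and X. Wang, *The sharp spectral transition for almost Mathieu operators via alternating resonances*, arXiv:2608.26590 (2026).

[J] S. Jitomirskaya, *Metal-insulator transition for the almost Mathieu operator*, Ann. of Math. 150 (1999), 1159–1175.

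[JL1] S. Jitomirskaya and W. Liu, *Universal hierarchical structure of quasiperiodic eigenfunctions*, Ann. of Math. 187 (2018), 721–776.

[JL2] S. Jitomirskaya and W. Liu, *Universal reflective-hierarchical structure of quasiperiodic eigenfunctions and sharp spectral transition in phase*, J. Eur. Math. Soc. 26 (2024).

[L1] W. Liu, *Distributions of resonances of supercritical quasi-periodic operators*, Int. Math. Res. Not. (2024); arXiv:2208.06944. Numbering refers to the arXiv version.

[L2] W. Liu, *Small denominators and large numerators of quasiperiodic Schrödinger operators*, arXiv:2205.04648.

[R] N. Riedel, *Almost Mathieu operators and rotation $C^*$-algebras*, Proc. London Math. Soc. (3) 56 (1988), 281–302.
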